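\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathfrak X}
\newcommand{\cM}{\mathfrak M}
\newcommand{\wh}{\widehat}

\title[Sharp $X_p$ inequalities from two points]{Sharp $X_p$ Inequalities from a Two-Point Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang and Yang, and independently Areshidze, showed that Naor's $X_p$ inequality for Rademacher chaos holds with a constant of the optimal order $p/\log p$. Both proofs import that order from a sharp Rosenthal inequality. We give a short proof from first principles. For $p\geq2$, a mean-zero function $h$ on $\{-1,1\}^n$, and a uniformly random $k$-subset $S$ of $[n]$, it yields
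\[
 \bigl(\E_S\|\E_{[n]\setminus S}h\|_p^p\bigr)^{1/p}
 \leq\frac{3p}{\log p}
 \Bigl[\frac kn\sum_{j=1}^n\|\partial_jh\|_p^p+
 \Bigl(\frac kn\Bigr)^{p/2}\|h\|_p^p\Bigr]^{1/p}.
\]
A two-point inequality, obtained from Taylor's formula, is tensorized by induction on $n$. No Rosenthal inequality, martingale inequality, or square-function estimate is needed. The metric $X_p$ inequality for $L_p$ follows with constant $25p/\log p$, and explicit examples give both matching lower bounds.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Naor and Schechtman introduced the metric $X_p$ inequality as an obstruction to embeddings into $L_p$ \cite{NS}. Naor obtained its sharp scaling parameter from an inequality for Rademacher chaos, with a constant $O(p^4/\log p)$, and asked whether $O(p/\log p)$ is possible \cite{Naor}. Zhang and Yang \cite{ZY} and Areshidze \cite{Are} answered this affirmatively. The first proof rests on the sharp Rosenthal inequality of Johnson, Schechtman and Zinn \cite{JSZ}, and the second on Hitczenko's martingale version of it \cite{Hit}. We show that the theorem follows directly by the method of Bonami's hypercontractive inequality: an estimate in one coordinate and an induction on the dimension. None of the cited results is used in our proofs.

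Throughout, $2\leq p<\infty$, logarithms are natural, and $\beta_p=p/\log p$, so that $\beta_p\geq e$. Given integers $1\leq k\leq n$, we put $t=k/n$, and $\E_S$ is the average over the $k$-subsets of $[n]=\{1,\dots,n\}$. The cube $\Omega_n=\{-1,1\}^n$ carries the uniform probability measure. For $\eps\in\Omega_n$ and $A\subseteq[n]$, let $\eps_A=\sum_{j\in A}\eps_je_j$, where $e_j$ are the coordinate vectors, and let $\eps^{(j)}=\eps-2\eps_je_j$. For a function $h$ on $\Omega_n$ with values in a normed space, define
\[
 P_Ah(\eps)=\E_{\delta\in\Omega_n}h(\eps_A+\delta_{[n]\setminus A}),
 \qquad
 \partial_jh(\eps)=2D_jh(\eps)=h(\eps)-h(\eps^{(j)}),
\]
and $\|h\|_q=(\E_\eps\|h(\eps)\|^q)^{1/q}$. Thus $P_A=\E_{[n]\setminus A}$ averages out the coordinates not in $A$.

The main theorem is \cite[Theorem~1.1]{ZY}, here with an explicit constant.

\begin{theorem}[Chaos inequality]\label{thm:chaos}
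If $h:\Omega_n\to\C$ has mean zero, then
\begin{equation}\label{eq:chaos}
 \bigl(\E_S\|P_Sh\|_p^p\bigr)^{1/p}
 \leq3\beta_p\Bigl[t\sum_{j=1}^n\|\partial_jh\|_p^p+t^{p/2}\|h\|_p^p\Bigr]^{1/p}.
\end{equation}
No constant of smaller order than $p/\log p$ is possible, even for real $h$.
\end{theorem}

Our argument needs the full factor $\beta_p$ only on the derivative term. The next statement therefore also contains \cite[Theorem~1.2]{ZY}.

\begin{theorem}[Refined chaos inequality]\label{thm:refined}
If $h:\Omega_n\to\C$ has mean zero, then
\begin{equation}\label{eq:refined}
 \E_S\|P_Sh\|_p^p
 \leq(3\beta_p)^p\,t\sum_{j=1}^n\|\partial_jh\|_p^p
 +\bigl(2p^{3/4}\bigr)^p\,t^{p/2}\|h\|_p^p.
\end{equation}
When $2tp^{3/2}\leq1$, one may replace $\|h\|_p$ by $\|h\|_2$. Inequality \eqref{eq:refined} also holds for mean-zero functions with values in any real or complex space $L_p(M,\nu)$.
\end{theorem}

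In the metric statement, $x$ is uniform on $\Z_{8m}^n$ and $\eps$ is uniform on $\Omega_n$.

\begin{theorem}[Metric inequality]\label{thm:metric}
Let $m\geq\sqrt{n/k}$ be an integer, and let $f$ map $\Z_{8m}^n$ into a real or complex space $L_p(M,\nu)$. Then
\begin{multline}\label{eq:metric}
 \bigl(\E_S\E_{x,\eps}\|f(x+4m\eps_S)-f(x)\|^p\bigr)^{1/p}\\
 \leq25\beta_p\,m\Bigl[t\sum_{j=1}^n\E_x\|f(x+e_j)-f(x)\|^p
 +t^{p/2}\E_{x,\eps}\|f(x+\eps)-f(x)\|^p\Bigr]^{1/p}.
\end{multline}
\end{theorem}

For fixed $p$, denote by $\cX_p$ and $\cM_p$ the smallest numbers that can replace $3\beta_p$ in \eqref{eq:chaos} and $25\beta_p$ in \eqref{eq:metric}, for all admissible choices of the other data.

\begin{theorem}\label{thm:constants}
For all $p\geq2$,
\[
 e^{-8}\beta_p\leq\cX_p\leq3\beta_p,
 \qquad
 e^{-8}\beta_p\leq\cM_p\leq25\beta_p.
\]
\end{theorem}

The idea is to retain each coordinate independently with a small probability $\theta$. In one coordinate, this turns $a+\eps b$ into $a+\xi b$, where $\xi$ is a sign with probability $\theta$ and zero otherwise. Up to an error of $(3\beta_p)^p\theta|b|^p$ in the $p$th moment, $a+\xi b$ is no larger than the nonrandom vector $(a,\sigma b)$, where $\sigma=p^{3/4}\sqrt\theta$. We make this replacement in every coordinate. The $n$ errors add up to the derivative term of \eqref{eq:refined}. What remains is the vector of damped Walsh coefficients of $h$, whose length is at most $\sigma\|h\|_2$.

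Section~\ref{sec:two-point} carries out this induction, and Section~\ref{sec:sampling} passes to sets of size $k$, completing the proof of \eqref{eq:chaos}. The metric inequality is derived in Section~\ref{sec:metric} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:context} discusses the earlier proofs and the origin of the ideas used here.

\section{Walsh calculus and a hypercontractive estimate}\label{sec:two-point}

In this section $H$ is a finite-dimensional real Hilbert space with norm $|\cdot|$; this includes $\C=\R^2$. Fix $\theta\in[0,1]$ and put
\[
 \sigma=p^{3/4}\sqrt\theta.
\]

\subsection{The two-point inequality}

\begin{lemma}\label{lem:two-point}
Let $\Pp(\xi=1)=\Pp(\xi=-1)=\theta/2$ and $\Pp(\xi=0)=1-\theta$. For all $a,b\in H$,
\[
 \E|a+\xi b|^p\leq\bigl(|a|^2+\sigma^2|b|^2\bigr)^{p/2}+(3\beta_p)^p\,\theta|b|^p.
\]
\end{lemma}

\begin{proof}
If $|a|\leq2\beta_p|b|$, then $|a\pm b|\leq3\beta_p|b|$, so the left side is at most $|a|^p+(3\beta_p)^p\theta|b|^p$.

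Otherwise $|b|<\frac{\log p}{2p}|a|$. For $|s|\leq1$, the vector $w=a+sb$ is then nonzero, and
\[
 |w|^{p-2}\leq\Bigl(1+\frac{\log p}{2p}\Bigr)^p|a|^{p-2}\leq\sqrt p\,|a|^{p-2}.
\]
Hence $\varphi(s)=|a+sb|^p$ satisfies
\[
 \varphi''(s)=p|w|^{p-2}|b|^2+p(p-2)|w|^{p-4}\langle w,b\rangle^2
 \leq p^{5/2}|a|^{p-2}|b|^2.
\]
Since $\E\xi=0$ and $\E\xi^2=\theta$, Taylor's formula gives
\[
 \E\varphi(\xi)\leq|a|^p+\frac p2|a|^{p-2}\sigma^2|b|^2
 \leq\bigl(|a|^2+\sigma^2|b|^2\bigr)^{p/2},
\]
where the last step is the convexity of $u\mapsto u^{p/2}$.
\end{proof}

\subsection{Induction on the dimension}

By Jensen's inequality, each $P_A$ is a contraction for $\|\cdot\|_p$. Expand $h:\Omega_n\to H$ as $h(\eps)=\sum_{A\subseteq[n]}\wh h(A)\prod_{j\in A}\eps_j$, and set
\[
 N(h)=\Bigl(\sum_{A\subseteq[n]}\sigma^{2|A|}|\wh h(A)|^2\Bigr)^{1/2}.
\]

\begin{proposition}\label{prop:induction}
Suppose that $\sigma\leq1$. Let the random set $R\subseteq[n]$ contain each index independently with probability $\theta$. Then every $h:\Omega_n\to H$ satisfies
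\[
 \E_R\|P_Rh\|_p^p\leq N(h)^p+(3\beta_p)^p\,\theta\sum_{j=1}^n\|D_jh\|_p^p.
\]
\end{proposition}

\begin{proof}
We use induction on $n$, for all $H$ simultaneously. For $n=0$, both sides equal $|h|^p$. For $n\geq1$, write $h=a+\eps_nb$ with $a,b:\Omega_{n-1}\to H$, and define
\[
 g=(a,\sigma b):\Omega_{n-1}\to H\oplus H.
\]
With $R'=R\setminus\{n\}$ and $\xi=\eps_n\mathbf 1_{\{n\in R\}}$, we have $P_Rh=P_{R'}a+\xi P_{R'}b$. Apply Lemma~\ref{lem:two-point} for fixed $R'$ and $\eps_1,\dots,\eps_{n-1}$, and then average. Since $\|P_{R'}b\|_p\leq\|b\|_p=\|D_nh\|_p$, this gives
\begin{equation}\label{eq:step}
 \E_R\|P_Rh\|_p^p\leq\E_{R'}\|P_{R'}g\|_p^p+(3\beta_p)^p\,\theta\|D_nh\|_p^p.
\end{equation}
Now $N(g)^2=N(a)^2+\sigma^2N(b)^2=N(h)^2$. Also, for $j<n$,
\[
 |D_jg|^2=|D_ja|^2+\sigma^2|D_jb|^2
 \leq|D_ja|^2+|D_jb|^2=\E_{\eps_n}|D_jh|^2,
\]
so $\|D_jg\|_p\leq\|D_jh\|_p$ by Jensen's inequality. Applying the induction hypothesis to $g$ in \eqref{eq:step} finishes the proof.
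\end{proof}

\section{Sets of fixed size and the chaos inequality}\label{sec:sampling}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Put $\theta=2t$ and $\sigma=p^{3/4}\sqrt{2t}$. If $\sigma>1$, then $\|P_Sh\|_p\leq\sigma\|h\|_p$ for every $S$, which implies \eqref{eq:refined}.

Suppose that $\sigma\leq1$. Then $\theta<1$, and we take $R$ as in Proposition~\ref{prop:induction}. Its size has mean $2k$ and variance at most $2k$, so Chebyshev's inequality gives
\[
 \Pp(|R|\leq k-1)\leq\frac{2k}{(k+1)^2}\leq\frac12.
\]
Condition on $|R|\geq k$ and choose a $k$-subset $S$ of $R$ uniformly. By symmetry, $S$ is uniform among the $k$-subsets of $[n]$. Moreover, $\|P_Sh\|_p=\|P_SP_Rh\|_p\leq\|P_Rh\|_p$. Thus $\E_S\|P_Sh\|_p^p\leq2\E_R\|P_Rh\|_p^p$, where the last expectation is unconditional.

Because $\wh h(\varnothing)=0$, Parseval's identity gives $N(h)\leq\sigma\|h\|_2$. Proposition~\ref{prop:induction} now yields
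\[
 \E_S\|P_Sh\|_p^p\leq2\sigma^p\|h\|_2^p+4(3\beta_p)^p\,t\sum_{j=1}^n\|D_jh\|_p^p.
\]
As $p\geq2$, we have $2\sigma^p\leq(2p^{3/4})^pt^{p/2}$ and $4\|D_jh\|_p^p\leq\|\partial_jh\|_p^p$. This proves \eqref{eq:refined} with $\|h\|_2\leq\|h\|_p$ in the last term.

For $L_p(M,\nu)$-valued $h$, apply \eqref{eq:refined} to $\eps\mapsto h(\eps)(z)$, which has mean zero for almost every $z\in M$, and integrate in $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
The bound $\log u\leq u/e$ at $u=p^{1/4}$ gives $2p^{3/4}\leq(8/e)\beta_p\leq3\beta_p$. Hence \eqref{eq:refined} implies \eqref{eq:chaos}, for $L_p(M,\nu)$-valued functions as well as scalar ones. Optimality is Proposition~\ref{prop:lower} below.
\end{proof}

\section{Passage to the metric inequality}\label{sec:metric}

The following is a condensed form of Naor's reduction \cite[Section~2]{Naor}.

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
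Regard $f$ as a vector in $X=L_p(\Z_{8m}^n;L_p(M,\nu))$, with the uniform probability measure on $\Z_{8m}^n$. This is again an $L_p$ space, and the translations $\tau_yg=g(\cdot+y)$ are isometries of it. In particular, $\|\tau_{\ell y}g-g\|_X\leq\ell\|\tau_yg-g\|_X$ for positive integers $\ell$. Define $F,h:\Omega_n\to X$ by
\[
 F(\eps)=\tau_\eps f,\qquad h(\eps)=F(\eps)-F(-\eps),
\]
and put
\[
 A_j=\|\tau_{e_j}f-f\|_X,\qquad B=\|F-f\|_p,\qquad
 Q=\Bigl[t\sum_{j=1}^nA_j^p+t^{p/2}B^p\Bigr]^{1/p}.
\]
The right side of \eqref{eq:metric} is $25\beta_pmQ$.

The function $h$ is odd, so it has mean zero, and $\|h\|_p\leq2B$. Since $\|\partial_jF(\eps)\|_X=\|\tau_{2e_j}f-f\|_X\leq2A_j$, we also have $\|\partial_jh\|_p\leq4A_j$. The $X$-valued form of \eqref{eq:chaos} gives
\begin{equation}\label{eq:h-bound}
 \bigl(\E_S\|P_Sh\|_p^p\bigr)^{1/p}\leq12\beta_pQ.
\end{equation}

Fix $S$ and $\eps$, and let $g=(P_SF)(\eps)=\E_\delta\,\tau_{\eps_S+\delta_{[n]\setminus S}}f$. Since $\delta$ and $-\delta$ have the same law, $P_Sh(\eps)=g-\tau_{-2\eps_S}g$. Therefore
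\begin{align*}
 \|\tau_{4m\eps_S}f-f\|_X
 &\leq\|\tau_{4m\eps_S}g-g\|_X+2\|g-f\|_X\\
 &\leq2m\|P_Sh(\eps)\|_X+2\|P_S(F-f)(\eps)\|_X.
\end{align*}
Take $L_p$ norms in $(S,\eps)$. By \eqref{eq:h-bound} and the contractivity of $P_S$, the left side of \eqref{eq:metric} is at most $24\beta_pmQ+2B$. Finally, $B\leq t^{-1/2}Q\leq mQ$ and $2\leq\beta_p$.
\end{proof}

\section{Lower bounds and consequences}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Both $\cX_p$ and $\cM_p$ are at least $e^{-8}\beta_p$. Real-valued functions suffice to show this.
\end{proposition}

\begin{proof}
Let $r=\lfloor\beta_p\rfloor$, so that $r\geq2$ and $r\geq\beta_p/2$. Also $r\leq p$: for $p\geq e$ this follows from $\beta_p\leq p$, and for $2\leq p<e$ we have $r=2$. Hence $r\log r\leq p$, that is, $r^{-r}\geq e^{-p}$. Choose
\[
 n=r^3,\qquad k=m=r.
\]
Then $t=r^{-2}$, $m=\sqrt{n/k}$, and $\Pp(S=[r])\geq n^{-r}\geq e^{-3p}$.

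For the chaos inequality, take $h=\eps_1+\dots+\eps_r$. We have $P_Sh(\eps)=r$ when $S=[r]$ and $\eps_1=\dots=\eps_r=1$. This event has probability at least $e^{-3p}2^{-r}\geq e^{-4p}$, so the left side of \eqref{eq:chaos} is at least $e^{-4}r$. The bracket on the right is at most $2^p/r+1\leq2^p$. Thus $\cX_p\geq e^{-4}r/2\geq e^{-8}\beta_p$.

For the metric inequality, take $f(x)=\sum_{j=1}^r\cos(\pi x_j/(4m))$. We have $|f(x+4m\eps_S)-f(x)|=2r$ when $S=[r]$ and $x_1=\dots=x_r=0$. As $8m\leq r^4$, this event has probability at least $e^{-7p}$, so the left side of \eqref{eq:metric} is at least $2e^{-7}r$. Each cosine changes by at most $1/m$ under a unit step. Consequently, $m^p$ times the bracket in \eqref{eq:metric} is at most $tr+t^{p/2}r^p\leq2\leq2^p$. Thus $\cM_p\geq e^{-7}r\geq e^{-8}\beta_p$.
\end{proof}

Together with \eqref{eq:chaos} and \eqref{eq:metric}, this proves Theorem~\ref{thm:constants}. The function $h$ used above is linear, so we also recover the following consequence from \cite{ZY}.

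\begin{corollary}
For each $d\geq1$, the best constant in \eqref{eq:chaos} over mean-zero Walsh polynomials of degree at most $d$ lies between $e^{-8}\beta_p$ and $3\beta_p$.
\end{corollary}

\section{Remarks and comparison with earlier work}\label{sec:context}

\subsection{The earlier proofs}

Naor's argument \cite{Naor} uses Lust-Piquard's bounds for discrete Riesz transforms. Zhang and Yang \cite{ZY} decompose $h$ as $\sum_jD_j\Delta^{-1}h$, where $\Delta=\sum_jD_j$, and control the square function of the pieces through the heat semigroup. They then apply Hoeffding's comparison between sampling with and without replacement, followed by the sharp Rosenthal inequality \cite{JSZ}.

The simplest earlier proof that we know is Areshidze's \cite{Are}. It reveals the coordinates in a random order and estimates the increments and the predictable square function of the resulting martingale, the latter by a conditional Bessel inequality. It then invokes Hitczenko's theorem \cite{Hit}, which supplies the order $p/\log p$.

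The present proof has no decomposition of $h$, no random ordering, and no square function. The order $p/\log p$ comes from the case distinction in Lemma~\ref{lem:two-point}, and the remaining tools for \eqref{eq:chaos} are the inequalities of Jensen and Chebyshev and Parseval's identity. In particular, the sharp linear inequality of \cite{JSZ}, in the form \cite[(9)]{Naor}, is obtained as a special case. As in \cite{Are}, large values of $k/n$ are handled by contractivity alone.

\subsection{Relation to hypercontractivity}

Tensorizing a two-point inequality is Bonami's method \cite{Bon}; see \cite[Chapter~9]{OD}. The quantity $N(h)$ is the $L_2$ norm of the usual noise operator $T_\sigma$ applied to $h$, and recording coordinates in a Hilbert-space direct sum is a standard way to run such an induction.

Closest in method is the global hypercontractivity of Keevash, Lifshitz, Long and Minzer \cite{KLLM}, who replace sparse variables one at a time and keep track of an additive error. Keller, Lifshitz and Marcus \cite{KLM} obtained the sharp form, with a noise rate of order $(\log p)/p$, by tensorizing a one-variable estimate. Lemma~\ref{lem:two-point} is an estimate of the same kind, and we claim no novelty for its Taylor argument. The inequalities in those papers involve derivatives of all orders. Here the sparse variables act through the contractions $P_R$, so the error from coordinate $j$ is bounded at once by a multiple of $\|D_jh\|_p^p$, and higher derivatives never appear. The contribution of this note is that observation, in the form of Proposition~\ref{prop:induction}, and its application to the $X_p$ inequality.

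Unequal constants on the two terms, as in \eqref{eq:refined}, are familiar for Rosenthal inequalities \cite{Pin}. The comparison of binomial and fixed-size sampling in Section~\ref{sec:sampling} is standard. The examples in Section~\ref{sec:lower} are explicit versions of the Poisson-type obstruction behind the lower bounds in \cite{JSZ,NS}.

\subsection*{Disclosure}

This note was written by an AI language model. It has not been refereed or formally verified.

\end{document}
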